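# Late-time domain growth in a ferromagnetic Bose-Einstein condensate: Effects of dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of an easy-axis ferromagnetic Bose-Einstein condensate (BEC) give the growth law $l\sim t^{2/3}$ both with and without dissipation. We prove that any damping $\Gamma>0$ in the two-dimensional spin-1 Gross-Pitaevskii equation changes the late-time dynamics. For every ergodic, spin-flip symmetric initial state, the domain size defined by the energy density cannot sustain a growth exponent above $1/2$. Large smooth domain walls move by curvature, with the coefficient $\hbar/(2M\Gamma)$ whatever the interactions and the quadratic Zeeman energy. This law holds if and only if the domains are much larger than $\xi_{\rm sp}/\Gamma^2$, where $\xi_{\rm sp}$ is the spin healing length. It yields solutions that coarsen as $t^{1/2}$ over any prescribed number of decades.

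## I. INTRODUCTION

The exponent of domain growth reflects how the order parameter is transported [1]. Curvature-driven walls of a nonconserved field give $l\sim t^{1/2}$. Diffusion of a conserved field gives $l\sim t^{1/3}$, and inertial flow in a binary fluid gives $l\sim t^{2/3}$ [2]. Rigorous versions of such laws are usually upper bounds on a length defined by the energy, following Kohn and Otto [3].

For a ferromagnetic BEC with negative quadratic Zeeman energy, Kudo and Kawaguchi [4] found $l\sim t^{2/3}$ in simulations of the Gross-Pitaevskii (GP) equation. They concluded that the law does not depend on the damping. The same exponent was later obtained in conservative simulations [5,6] and in an effective theory [7], and it is consistent with experiment [8]. Recent conservative simulations report a somewhat smaller exponent for weak quenches [9].

Other numerical work shows that the choice of dynamics matters. Relaxational models of a spinor gas give the exponent $1/2$ [10]. So does the Landau-Lifshitz-Gilbert equation, which has no superfluid flow [11]. In a scalar Bose gas, the measured exponent varies with the damping [12]. To our knowledge, the late-time behavior of the damped spinor GP equation, with its superfluid flow, has not been established.

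Here we prove three results for that equation, without a hydrodynamic approximation.

1. With no scaling assumption, the energy length cannot sustain an exponent above $1/2$, however small $\Gamma$ is.
2. If the pattern has a single length scale, the domain size of Ref. [4] is bounded at every time by a multiple of its initial value plus $\min\{t^{2/3},(t/\Gamma)^{1/2}\}$.
3. Large walls move with normal velocity $\hbar/(2M\Gamma)$ times their curvature. We find the necessary and sufficient condition for this law.

The third result uses the relative energy of Fischer, Laux, and Simon [13], which Refs. [14,15] extended to vector fields. Those works treat gradient flows. The new difficulty is the Schrödinger term, whose coefficient exceeds that of the dissipative term by the factor $1/\Gamma$.

Section II sets up the model and its exact identities. Section III contains the growth bounds, and Sec. IV the law of wall motion. Section V relates them to the simulations and states what remains open.

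## II. MODEL

We study a two-dimensional spin-1 BEC without a trap. The dissipative GP equation is [4]

$$(i-\Gamma)\hbar\,\partial_t\Psi_m=\Big[-\frac{\hbar^2\nabla^2}{2M}-\mu(t)+qm^2+c_0n_{\rm tot}\Big]\Psi_m+c_1(\boldsymbol f\cdot\boldsymbol F\,\Psi)_m .\tag{1}$$

Here $\boldsymbol F$ denotes the spin-1 matrices, $n_{\rm tot}=\Psi^\dagger\Psi$, and $\boldsymbol f=\Psi^\dagger\boldsymbol F\Psi$. The chemical potential $\mu(t)$ keeps the mean density $n$ fixed. We assume $q<0$, $-c_0<c_1<0$, and $\Gamma>0$.

We set $\Psi=\sqrt n\,u$ and measure $\boldsymbol f$ in units of $n$. The unit of length is $\xi_{\rm sp}=\hbar/\sqrt{2M|c_1|n}$, and the unit of time is $\hbar/(|c_1|n)$. Spinors carry the real scalar product $a\cdot b={\rm Re}\,a^\dagger b$, and a prime on a function of $u$ denotes the corresponding gradient. Since $|u|^4-|\boldsymbol f|^2=|2u_1u_{-1}-u_0^2|^2$, Eq. (1) becomes

$$(\Gamma-i)u_t=\nabla^2u-W'(u)+\nu(t)u,\tag{2}$$

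$$W=\frac g4(|u|^2-1)^2+\frac14|2u_1u_{-1}-u_0^2|^2+\frac Q2|u_0|^2,\tag{3}$$

where $g=(c_0+c_1)/|c_1|$, $Q=|q|/(|c_1|n)$, and $\nu=\mu/(|c_1|n)-g+Q$. Positive constants $C$ and $c$ may depend on $g$ and $Q$, but never on $\Gamma$.

The potential vanishes exactly on the two circles $\mathcal M_+=\{(e^{i\theta},0,0)\}$ and $\mathcal M_-=\{(0,0,e^{i\theta})\}$. Equation (3) gives

$$\sqrt W\ge c\,{\rm dist}(u,\mathcal M_\pm)\ \text{ near }\mathcal M_\pm,\qquad \sqrt W\ge c(1+|u|^2)\ \text{ elsewhere}.\tag{4}$$

The wall tension is $\sigma=\inf\int\sqrt{2W}\,|du|>0$, taken over paths from $\mathcal M_-$ to $\mathcal M_+$. We make no assumption about the core of the wall.

The initial state is a statistically homogeneous random field on the plane. We assume that it and each of its derivatives are bounded by nonrandom constants. The ensemble average $\langle\cdot\rangle$ satisfies $\langle|u|^2\rangle=1$ and permits integration by parts. A periodic state is included by giving it a uniformly random shift, so that $\langle\cdot\rangle$ becomes the cell average. The energy density above the ground state is

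$$e(t)=\langle\varepsilon\rangle,\qquad \varepsilon=\tfrac12|\nabla u|^2+W.$$

We need three identities. First, the averaged scalar product of Eq. (2) with $(\Gamma-i)u$ shows that the density is conserved exactly when

$$\nu=\frac{\langle|\nabla u|^2+u\cdot W'\rangle}{\langle|u|^2\rangle}.\tag{5}$$

Because $\langle(|u|^2-1)|u|^2\rangle=\langle(|u|^2-1)^2\rangle$, this implies $2e\le\nu\le4e$. Second, the averaged product with $u_t$ gives

$$\dot e=-\Gamma\langle|u_t|^2\rangle.\tag{6}$$

Third, $W$ is invariant under $u\to e^{i\theta F}u$ for $F=1$ and $F=F_z$. The product with $iFu$ therefore gives

$$\tfrac12\partial_t(u\cdot Fu)+\nabla\cdot\boldsymbol J^F=\Gamma\,(iFu)\cdot u_t,\qquad J^F_k=(iFu)\cdot\partial_ku.\tag{7}$$

In particular, $f_z=u\cdot F_zu$ is not locally conserved when $\Gamma>0$.

Solutions exist for all times. The linear part of Eq. (2) has an integrable complex Gaussian kernel. With $\nu$ given by Eq. (5), Picard iteration in the supremum norm of $u$ and $\nabla u$ gives a unique local solution with bounded spatial derivatives. The construction is measurable and commutes with translations and with the spin flip $u_m\to u_{-m}$. For the weight $\omega=e^{-|\boldsymbol x-\boldsymbol x_0|}$,

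$$\frac d{dt}\int\omega\varepsilon=\int\big(-\Gamma\omega|u_t|^2-\partial_k\omega\,\partial_ku\cdot u_t+\nu\omega\,u\cdot u_t\big)\le\frac1{2\Gamma}\int\omega\big(|\nabla u|^2+\nu^2|u|^2\big),$$

where repeated indices are summed. Since $0\le\nu\le4e(0)$, Gronwall's inequality bounds $u$ in $H^1$ on all unit disks, uniformly on finite time intervals. Sobolev embedding then bounds the cubic term in $L^4$ on these disks. The gradient of the kernel has $L^{4/3}$ norm $O(t^{-3/4})$ and Gaussian tails. Duhamel's formula thus keeps $u$ and $\nabla u$ bounded, and the solution continues.

## III. DOMAIN GROWTH

A heuristic estimate indicates what to expect. Inertia balanced against wall tension gives $l\sim t^{2/3}$. By Eq. (6), however, a wall moving at speed $V$ dissipates $\Gamma\sigma V^2$ per unit length. Friction therefore limits the speed to $V\sim1/(\Gamma l)$, which gives $l\sim(t/\Gamma)^{1/2}$. The two laws cross at $l\sim\Gamma^{-2}$ and $t\sim\Gamma^{-3}$. We now prove the corresponding bounds.

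We use three measures of the pattern. The first is the energy length

$$l_E=\sigma/e,$$

which is the area per unit wall length when the walls carry all the energy. The second is the domain size of Ref. [4],

$$l=\pi\,\frac{\int|\boldsymbol k|^{-1}\,dS(\boldsymbol k)}{\int dS(\boldsymbol k)},$$

where $dS$ is the structure factor (spectral measure) of $f_z$.

For the third, let $h$ be the quantity $4f_z/(1+|u|^2)$ clipped to $[-1,1]$. The area fraction of walls, $w(t)$, is the probability that $|h|<1$. At unit density this condition reads $|f_z|<1/2$. Equation (4) gives

$$w\le Ce,\qquad\langle|h-f_z|\rangle\le C\sqrt e.\tag{8}$$

The gradient of $h$ with respect to $u$ has norm at most 5, and $h$ varies only where $|h|<1$. The Cauchy-Schwarz inequality and Eq. (6) then give, as in Ref. [16],

$$\langle|h(\boldsymbol x+\boldsymbol a,t)-h(\boldsymbol x,t)|\rangle\le5|\boldsymbol a|\sqrt{2we},\tag{9}$$

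$$\langle|h(\boldsymbol x,t_2)-h(\boldsymbol x,t_1)|\rangle\le\frac5{\sqrt\Gamma}\int_{t_1}^{t_2}\sqrt{w\,|\dot e|}\,dt.\tag{10}$$

Call the initial ensemble *unbiased* if it is ergodic under translations and invariant under the spin flip. Examples are the $x$-polarized state used in Ref. [4] and the polar state, each with bounded, smooth, flip-symmetric noise of finite range.

**Theorem 1.** For every $\Gamma>0$ and every unbiased ensemble,

$$\int_1^\infty\frac{dt}{t^{1/2}\,l_E(t)}=\infty.\tag{11}$$

Moreover, if $w=O(t^{-\alpha})$ with $\alpha>0$, and $e(t)-e(\infty)=O(t^{-\beta})$, then $\alpha+\beta\le1$.

*Proof.* We first show that $\liminf_{t\to\infty}w=0$ implies

$$\int_0^\infty\sqrt{w\,|\dot e|}\,dt=\infty.\tag{12}$$

Suppose the integral is finite. By Eq. (10), $h(\boldsymbol x,t)$ converges in mean to a limit $h_\infty(\boldsymbol x)$. Take times along which $w\to0$. The inequality $\langle|h|\rangle\ge1-w$ gives $|h_\infty|=1$ almost surely. Equation (9) gives $h_\infty(\boldsymbol a)=h_\infty(\boldsymbol 0)$ almost surely, for every $\boldsymbol a$.

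Thus $h_\infty(\boldsymbol 0)$ is a translation-invariant function of the initial field. By ergodicity it equals a nonrandom constant, $+1$ or $-1$. But the flip symmetry gives $\langle h_\infty\rangle=0$. This contradiction proves Eq. (12). Ergodicity and symmetry are used in a similar way for zero-temperature Ising dynamics [17].

Next, the Cauchy-Schwarz inequality gives

$$\int_T^{2T}\sqrt{w\,|\dot e|}\,dt\le\Big\{T\,[e(T)-e(2T)]\sup_{[T,2T]}w\Big\}^{1/2}.$$

If $\alpha+\beta>1$, the sum over $T=2^j$ converges, contrary to Eq. (12).

Equation (11) is immediate if $e(\infty)>0$. If $e(\infty)=0$, then $w\le Ce\to0$, and the same sum gives $\sum_j2^{j/2}e(2^j)=\infty$. Since $e$ is nonincreasing, this is Eq. (11). ∎

For every $\epsilon>0$, it follows that $l_E\le t^{1/2}(\ln t)^{1+\epsilon}$ at arbitrarily late times. In particular, $l_E\sim t^{2/3}$ is impossible. Even the wall fraction could keep falling as $t^{-2/3}$ only if the energy relaxed with an exponent of at most $1/3$.

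The next bound concerns finite times and includes inertia. It requires neither ergodicity nor symmetry.

**Theorem 2.** There are constants $e_*$ and $C_1$, depending only on $g$ and $Q$, with the following property. Consider times at which $0<e\le e_*$. If $t_1<t_2$ and $l_E(t_2)\ge C_1\,l(t_1)$, then

$$t_2-t_1\ge c\,\max\{l_E(t_1)^{3/2},\ \Gamma\,l_E(t_1)^2\}.\tag{13}$$

Consequently, if $l\le\Lambda l_E$ on $[t_0,t]$ for some $\Lambda\ge1$, then

$$l(t)\le C\Lambda^2\Big[l(t_0)+\min\Big\{(t-t_0)^{2/3},\ \Big(\frac{t-t_0}\Gamma\Big)^{1/2}\Big\}\Big].\tag{14}$$

The condition $l\le\Lambda l_E$ is the part of the usual scaling hypothesis which says that the energy density is of order $\sigma/l$. Equation (13) does not use it.

*Proof.* Let $\bar f$ be $f_z$ smoothed with the Fourier multiplier $e^{-\rho^2k^2/2}$. For $e\le1$,

$$1-C\sqrt e-C\rho e\ \le\ \langle|\bar f|\rangle\ \le\ C\sqrt{l/\rho}.\tag{15}$$

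The lower bound follows from Eqs. (8) and (9). The upper bound follows from $e^{-\rho^2k^2}\le1/(\rho k)$ and $\langle f_z^2\rangle\le1+4e/g$.

Choose $\rho$ to be a fixed multiple of $l(t_1)$, large enough that the upper bound is at most $1/4$ at $t_1$. For small $e_*$, the lower bound then gives $\rho\,e(t_1)\ge c$. Hence $l\ge c\,l_E$ whenever $e\le e_*$. For large $C_1>1$, the lower bound at $t_2$ is at least $3/4$. Therefore $\langle|\bar f(t_2)-\bar f(t_1)|\rangle\ge1/2$.

Write $\Delta=t_2-t_1$ and $e_1=e(t_1)$. Equations (8) and (10) give

$$\tfrac12\le C\sqrt{e_1}+Ce_1\sqrt{\Delta/\Gamma},$$

so $\Delta\ge c\,\Gamma e_1^{-2}$. This proves Eq. (13) if $\Gamma^2\ge e_1$.

Otherwise, smooth Eq. (7) with $F=F_z$ and use $\langle|\boldsymbol J^{F_z}|\rangle\le\sqrt{2e}$ and Eq. (6). The result is

$$\tfrac12\le C\Delta\sqrt{e_1}/\rho+2\sqrt{\Gamma\Delta e_1}\le C\Delta e_1^{3/2}+2\big(\Delta e_1^{3/2}\big)^{1/2}.$$

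Thus $\Delta\ge c\,e_1^{-3/2}$, which completes the proof of Eq. (13).

For Eq. (14), set $L=l_E(t)/(C_1\Lambda)$, so that $l(t)\le C_1\Lambda^2L$. If $L\le l_E(t_0)$, use $l_E(t_0)\le Cl(t_0)$. If not, there is a time $t_1\in(t_0,t)$ with $l_E(t_1)=L$. Then $l_E(t)\ge C_1l(t_1)$, and Eq. (13) bounds $L$. ∎

## IV. DOMAIN-WALL MOTION

We now show that the frictional rate is attained, and we determine its coefficient.

Let $\chi(\boldsymbol y,\tau)=\pm1$ be a reference pattern on the unit torus. Its walls are finitely many disjoint, smooth, embedded closed curves, not all straight. They move with normal velocity equal to their curvature, and $P(\tau)$ is their total length.

By the theorems of Gage, Hamilton, and Grayson [18], each curve stays smooth and embedded, either forever or until it shrinks to a round point. Disjoint curves stay disjoint by the maximum principle. Hence $P$ is continuous in $\tau$, and $\chi$ is continuous in $\tau$ in the $L^1$ norm.

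We compare $\chi$ with a solution of Eq. (2) of spatial period $R\ge1$. Define

$$\boldsymbol y=\frac{\boldsymbol x}R,\qquad\tau=\frac t{\Gamma R^2},\qquad E=Re,\qquad\lambda=\frac1{\Gamma^2R}.$$

In this section $\langle\cdot\rangle$ is the integral over the unit torus. The error in magnetization and energy is

$$\delta(\tau)=\langle|f_z-\chi|\rangle+|E-\sigma P|.$$

**Theorem 3.** Take a sequence of solutions with $R\to\infty$ and $\delta(0)\to0$. The damping $\Gamma>0$ may depend on $R$. Then $\delta\to0$ uniformly on every bounded interval of $\tau$ if and only if $\Gamma^2R\to\infty$.

If $\tau_1$ precedes the first disappearance of a wall, and $\delta(0)\le1$ and $\lambda\le1$, then

$$\sup_{[0,\tau_1]}\delta\le C\Big[\delta(0)+\frac1{\Gamma^2R}+\frac1{\sqrt R}\Big]^{1/2}.\tag{16}$$

In the theorem and its proof, constants may also depend on $\chi$ and $\tau_1$.

Initial states with $\delta(0)\to0$ exist by the standard construction [19]. Place across each wall a profile of finite width whose energy is within $\epsilon$ of $\sigma$. Normalize by a factor $1+O_\epsilon(1/R)$, and let $\epsilon\to0$ slowly. The hypothesis also allows vortices and sound waves with total energy $o(R)$ per cell.

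*Proof.* **Reference fields.** Let $s$ be the signed distance to the walls, positive where $\chi=1$. For $\tau\le\tau_1$ it is smooth in a strip $|s|<2r_0$. Choose a smooth even function $\zeta\ge0$, supported in $(-r_0,r_0)$, with $\zeta(s)=1-s^2$ near zero and $\zeta<1$ for $s\ne0$. Set

$$\vartheta=\int_0^s\zeta,\qquad\boldsymbol N=\nabla\vartheta.$$

For $|s|\le r_0$, let $\boldsymbol V$ be the velocity $-(\nabla^2s)\nabla s$ of the nearest wall point. Cut it off smoothly farther away. Then

$$\partial_\tau\vartheta+\boldsymbol V\cdot\nabla\vartheta=0,\qquad(\boldsymbol N\cdot\nabla)\boldsymbol V=0,\tag{17}$$

$$1-|\boldsymbol N|^2\ge cs^2,\qquad|\boldsymbol V\cdot\boldsymbol N+\nabla\cdot\boldsymbol N|\le C|s|,\qquad c|s|\le|\vartheta|\le|s|.\tag{18}$$

Equation (17) holds because, on the support of $\boldsymbol N$, the field $\boldsymbol V$ transports $s$ and is constant along normals. The middle bound in Eq. (18) holds because the expression is smooth and vanishes on the walls. If no walls remain, we take $\boldsymbol N=\boldsymbol V=0$ and $\vartheta=s=\chi$.

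**Phase indicator.** Let $d_\pm(u)$ be the distance to $\mathcal M_\pm$ in the metric $\sqrt{2W}|du|$, and set

$$\phi_0=\tfrac12[\min(d_-,\sigma)-\min(d_+,\sigma)].$$

This function has compact support, equals $\pm\sigma/2$ on $\mathcal M_\pm$, and obeys $|\phi_0'|\le\sqrt{2W}$ almost everywhere. Clip it at $\pm(\sigma/2-\epsilon)$ and multiply it by $1-\epsilon$, with $\epsilon=c/R$. Its gradient is now supported in a compact set where $W>0$. A sufficiently narrow radial mollification therefore gives a smooth function $\phi$ with

$$|\phi'|^2\le2W,\qquad|\phi|\le\frac\sigma2,\qquad\Big|\phi-\frac\sigma2f_z\Big|\le C\sqrt W+\frac CR,\qquad(iFu)\cdot\phi'(u)=0\tag{19}$$

for $F=1$ and $F=F_z$. The third relation follows from Eq. (4). The fourth holds because every step preserves the two symmetries. No estimate below involves second derivatives of $\phi$.

**Relative energy.** From now on, spatial derivatives, including those in $\boldsymbol J^F$, refer to $\boldsymbol y$. Equations (2), (6), and (7) read

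$$(1-i/\Gamma)u_\tau=\nabla^2u-R^2W'+R^2\nu u,\qquad R\,\frac{dE}{d\tau}=-\langle|u_\tau|^2\rangle,\tag{20}$$

$$\frac1{2\Gamma}\partial_\tau(u\cdot Fu)+\nabla\cdot\boldsymbol J^F=(iFu)\cdot u_\tau.\tag{21}$$

Put $\psi=\phi(u)$, $p=R\phi'(u)$, $A_k=\partial_ku-N_kp$, and $\tilde\varepsilon=\frac12|\nabla u|^2+R^2W$. Define

$$\eta=\tilde\varepsilon-R\boldsymbol N\cdot\nabla\psi=\tfrac12|A|^2+\big(R^2W-\tfrac12|p|^2\big)+\tfrac12(1-|\boldsymbol N|^2)|p|^2.$$

All three terms are nonnegative. Since $\langle\chi\,\nabla\cdot\boldsymbol N\rangle=-2P$, the relative energy is

$$H\equiv\frac{\langle\eta\rangle}R=E-\sigma P+\Big\langle\Big(\psi-\frac\sigma2\chi\Big)\nabla\cdot\boldsymbol N\Big\rangle\ge0.\tag{22}$$

The last relation in Eq. (19) gives $J^F_k=(iFu)\cdot A_k$. The mass and spin currents are therefore controlled by $H$. Together with Eq. (18) and $E\le E(0)\le C$, this gives

$$|A|^2+s^2|p|^2\le C\eta,\qquad\langle|\boldsymbol J^F|\rangle\le\sqrt{2RH},\qquad\big\langle\big||u|^2-1\big|\big\rangle\le CR^{-1/2}.\tag{23}$$

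**Evolution of $H$.** Differentiating $H=E-\langle\boldsymbol N\cdot\nabla\psi\rangle$ gives

$$R\frac{dH}{d\tau}=\big\langle-|u_\tau|^2+(\nabla\cdot\boldsymbol N)\,p\cdot u_\tau-R\,\partial_\tau\boldsymbol N\cdot\nabla\psi\big\rangle.\tag{24}$$

Let $b=V_k\partial_ku$. The scalar product of Eq. (20) with $b$, integrated by parts, gives

$$0=\big\langle-u_\tau\cdot b+\tilde\varepsilon\,\nabla\cdot\boldsymbol V-\partial_kV_j\,\partial_ju\cdot\partial_ku+R^2\nu\,u\cdot b+\Gamma^{-1}(iu_\tau)\cdot b\big\rangle.\tag{25}$$

The gradient of the transport equation in Eq. (17) can be written as

$$-\partial_\tau N_k-(\nabla\cdot\boldsymbol N)V_k=\partial_j(V_jN_k-N_jV_k)-(\nabla\cdot\boldsymbol V)N_k+N_j(\partial_jV_k+\partial_kV_j).\tag{26}$$

The first term on the right is divergence free, so it drops out when integrated against $\partial_k\psi$.

Set $v=u_\tau+b$ and $r=b+(\nabla\cdot\boldsymbol N)p$. Then

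$$-|u_\tau|^2-u_\tau\cdot b+(\nabla\cdot\boldsymbol N)\,p\cdot u_\tau=-|v|^2+r\cdot v-R(\nabla\cdot\boldsymbol N)\boldsymbol V\cdot\nabla\psi.$$

Add Eqs. (24) and (25), and use Eq. (26) and $N_k\partial_kV_j=0$. This yields the identity

$$R\frac{dH}{d\tau}=\big\langle-|v|^2+r\cdot v+\eta\,\nabla\cdot\boldsymbol V-\partial_kV_j\,A_j\cdot A_k\big\rangle+R^2\nu\langle u\cdot b\rangle+\frac1\Gamma\langle(iu_\tau)\cdot b\rangle.\tag{27}$$

Since $r=V_kA_k+(\boldsymbol V\cdot\boldsymbol N+\nabla\cdot\boldsymbol N)p$, Eqs. (18) and (23) give $|r|^2\le C\eta$. The first average in Eq. (27) is therefore at most $-\frac12\langle|v|^2\rangle+CRH$.

The second term equals $-\frac12R^2\nu\langle(|u|^2-1)\nabla\cdot\boldsymbol V\rangle$. It is at most $CR^{1/2}$, because $\nu\le4E/R$.

The last term is the Schrödinger term. Write $\boldsymbol J$ for the mass current ($F=1$). We have

$$2(iu_\tau)\cdot\partial_ku=\partial_\tau J_k-\partial_k[(iu)\cdot u_\tau].$$

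Eliminating $(iu)\cdot u_\tau$ with Eq. (21) gives

$$\frac{\langle(iu_\tau)\cdot b\rangle}{\Gamma R}=\frac{dK}{d\tau}-\frac1{2\Gamma R}\Big\langle(\partial_\tau\boldsymbol V+\nabla\nabla\cdot\boldsymbol V)\cdot\boldsymbol J+\frac{|u|^2-1}{2\Gamma}\nabla\cdot\partial_\tau\boldsymbol V\Big\rangle,$$

where

$$K=\frac1{2\Gamma R}\Big\langle\boldsymbol V\cdot\boldsymbol J+\frac{|u|^2-1}{2\Gamma}\nabla\cdot\boldsymbol V\Big\rangle.$$

Equation (23) bounds both $K$ and the remainder. With $\mathcal D=\langle|v|^2\rangle/R$, we obtain for every $\Gamma>0$

$$\begin{gathered}\frac d{d\tau}(H-K)+\frac{\mathcal D}2\le C\big[H+\sqrt{\lambda H}+(1+\lambda)R^{-1/2}\big],\\ |K|\le C\big(\sqrt{\lambda H}+\lambda R^{-1/2}\big).\end{gathered}\tag{28}$$

**Error estimate.** The position of the domains is controlled by $Y=\langle(\frac\sigma2\chi-\psi)\vartheta\rangle$, whose integrand is nonnegative. Both $\vartheta$ and $\chi\vartheta=|\vartheta|$ are transported by $\boldsymbol V$. Therefore

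$$\frac{dY}{d\tau}=\Big\langle\Big(\frac\sigma2\chi-\psi\Big)\vartheta\,\nabla\cdot\boldsymbol V\Big\rangle-\frac{\langle\vartheta\,p\cdot v\rangle}R\le CY+C\sqrt{H\mathcal D}.\tag{29}$$

Equations (19) and (22) give $H+Y\le C(\delta+R^{-1/2})$. For $\lambda\le1$ we also have $|K|\le H/2+C\lambda$. Gronwall's inequality, applied to Eq. (28) and then to Eq. (29), gives

$$\sup_{[0,\tau_1]}(H+Y)+\int_0^{\tau_1}\mathcal D\,d\tau\le C\big[\delta(0)+\lambda+R^{-1/2}\big].$$

Splitting the torus at $|s|=\sqrt Y$ shows that $\langle|\psi-\frac\sigma2\chi|\rangle\le C\sqrt Y$. Equations (19) and (22) then give $\delta\le C(\sqrt Y+H+R^{-1/2})$. This proves Eq. (16).

**Disappearing walls.** Let $\lambda\to0$, and let $\tau_*$ be the first time at which a wall disappears. Equation (16) gives convergence for $\tau<\tau_*$. Equations (19) and (20) give

$$\langle|\psi(\tau')-\psi(\tau)|\rangle\le\sqrt2\,E(0)\,|\tau'-\tau|^{1/2}.$$

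Hence the magnetization converges uniformly up to $\tau_*$.

Since $E$ is nonincreasing and $P$ is continuous, $\limsup E(\tau_*)\le\sigma P(\tau_*)$. Equation (22), written for the surviving walls, gives $\liminf E(\tau_*)\ge\sigma P(\tau_*)$. Thus $\delta(\tau_*)\to0$, and we can restart the argument at $\tau_*$. Only finitely many restarts occur. The convergence of $E$ is locally uniform, because monotone functions converge to a continuous limit.

**Necessity.** Suppose that $\delta\to0$ uniformly on $[0,\tau_1]$, while $\lambda\ge\lambda_0>0$ along a subsequence. Then $H\to0$ uniformly. Integrating Eq. (28) and dividing by $\lambda$ gives $\lambda^{-1}\int_0^{\tau_1}\mathcal D\,d\tau\to0$.

Now use Eq. (21) with $F=F_z$, together with

$$(iF_zu)\cdot u_\tau=(iF_zu)\cdot v-\boldsymbol V\cdot\boldsymbol J^{F_z}.$$

For any smooth function $\varphi(\boldsymbol y)$, Eq. (23) gives

$$\Big|\frac d{d\tau}\langle f_z\varphi\rangle\Big|\le C_\varphi\,\Gamma\big(\sqrt{RH}+\sqrt{R\mathcal D}\big)=C_\varphi\,\lambda^{-1/2}\big(\sqrt H+\sqrt{\mathcal D}\big).$$

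The time integral of the right side tends to zero. Hence $\chi$ is constant in time on $[0,\tau_1]$. This is impossible, because a curved wall moves. ∎

In physical units, Theorem 3 says that walls on scales much larger than $\xi_{\rm sp}/\Gamma^2$ (and than $\xi_{\rm sp}$) obey

$$V_{\rm wall}=\frac{\hbar}{2M\Gamma}\,\kappa,\qquad\frac{d\mathcal A}{dt}=-\frac{\pi\hbar}{M\Gamma}.\tag{30}$$

Here $\kappa$ is the curvature, and $\mathcal A$ is the area enclosed by a contractible wall of any shape. Neither $q$, $c_0$, $c_1$, nor the density appears.

Finally, we construct solutions that coarsen with exponent $1/2$. Fix a large integer $B$. For $j=0,\dots,j_0$, divide the torus into square cells of side $B^{-j}$. Center a circle of radius $B^{-j}/4$ in each cell that meets no circle of an earlier generation. Let $\chi$ change sign across every circle.

A circle of generation $j'<j$ meets at most $CB^{j-j'}$ cells of generation $j$. At most $CB^{2j}/(B-1)$ cells are therefore omitted. For large $B$, the number $n_j$ of circles in generation $j$ lies between $B^{2j}/2$ and $B^{2j}$. Under curvature flow,

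$$P(\tau)=2\pi\sum_jn_j\,\big[\max\{B^{-2j}/16-2\tau,\,0\}\big]^{1/2}.$$

Summing the geometric series gives $P\le C\tau^{-1/2}$. For $B^{-2j_0}\le64\tau\le1$, the last generation with $B^{-2j}\ge64\tau$ gives $P\ge c\tau^{-1/2}$. Neither constant depends on $j_0$.

By Theorem 3, $l_E/R\to1/P$. For any fixed $\Gamma>0$ and all sufficiently large $R$, the GP solution therefore obeys

$$c\,(t/\Gamma)^{1/2}\le l_E(t)\le C\,(t/\Gamma)^{1/2}\tag{31}$$

on a time interval whose endpoints have the ratio $B^{2j_0}$. This ratio can be made arbitrarily large.

## V. CONCLUSIONS

Dissipation changes late-time domain growth in an easy-axis ferromagnetic BEC. After any unbiased quench with $\Gamma>0$, the energy length cannot sustain an exponent above $1/2$. Under the single-length hypothesis, the structure-factor length obeys the crossover bound (14) at every time. The curvature law (30) holds exactly when the domains are large compared with $\xi_{\rm sp}/\Gamma^2$, and it produces $t^{1/2}$ growth over arbitrarily many decades.

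These results are compatible with the data of Ref. [4]. For $|c_1|n/(2\pi\hbar)=5.9$ Hz and $\Gamma=0.03$, one finds $\xi_{\rm sp}\approx3\ \mu$m and $\xi_{\rm sp}/\Gamma^2\approx3.5$ mm. The crossover length has a prefactor that we have not determined, but this scale is well above the simulated box size of $512\ \mu$m. At $\Gamma=0.3$ it falls to about $35\ \mu$m, so the change of law should be accessible in a box of the same size.

We have not proved a matching lower bound for a quench from noise, and Eq. (31) concerns prepared states on finite time intervals. The single-length hypothesis in Eq. (14) remains an assumption. The growth law at $\Gamma=0$ is outside the scope of these theorems.
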